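\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\L}{\mathscr{L}_\mu}
\newcommand{\usup}{\overline{u}}
\newcommand{\usub}{\underline{u}}

\begin{document}

\title[Large solutions with Hardy potential: a short proof]
{Large solutions with Hardy potential and exponential nonlinearity:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be the distance to the boundary of a bounded $C^2$ domain.
Bandle, Moroz and Reichel showed, for smooth domains, that
$-\Delta u-\mu\delta^{-2}u+e^u=0$ has no large solution if $\mu<0$, and
exactly one, which is maximal, if $\mu$ is nonnegative and below the Hardy
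constant. We give a short and self-contained proof. It rests on two explicit
logarithmic barriers and on one linear comparison lemma, which is a
consequence of the second derivative test.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, and write
$\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For $\mu\in\R$ we consider
\begin{equation}\label{eq}
-\Delta u-\frac{\mu}{\delta^2}u+e^u=0\quad\text{in }\Omega .
\end{equation}
Solutions belong to $C^2(\Omega)$ and may change sign. A solution is
{\sl large} if $u(x)\to\infty$ as $x\to\partial\Omega$. For $\mu=0$ the
existence and uniqueness of a large solution are classical, cf.\
\cite{BM,LM}. For $\mu\ne0$ the answer involves the Hardy constant
$$
C_H(\Omega)=\inf_{0\ne z\in H^1_0(\Omega)}
\frac{\int_\Omega|\nabla z|^2\,dx}{\int_\Omega\delta^{-2}z^2\,dx}.
$$
The following theorem is due to Bandle, Moroz and Reichel \cite{BMR}, who
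state it for $C^3$ domains.

\medskip

{\sc Main result.} {\sl
i) For $\mu<0$ no solution of \eqref{eq} is large.
\smallskip

ii) For $0\le\mu<C_H(\Omega)$ equation \eqref{eq} has exactly one large
solution $u$, and every other solution $v$ satisfies $v<u$ in $\Omega$.}

\medskip

The proof in \cite{BMR} develops the method of \cite{BMR08}. It uses a
Phragm\'en--Lindel\"of alternative, the local Hardy constant, two nonlinear
comparison principles, the Whitney distance, barriers defined implicitly
through the Lambert function, a gluing of local and global sub-solutions,
and a differential equation for the quotient of two large solutions. The
case $\mu=0$ is quoted from the literature. Later Marcus \cite{M} treated a
class of convex nonlinearities $f$, which includes $e^u-1$, by means of the
boundary Harnack principle or of radial comparison solutions. His results
concern positive solutions and require $f(0)=0$, so they do not cover
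\eqref{eq}.

Our proof needs none of these tools and includes $\mu=0$. Two observations
make this possible. First, sharp barriers are unnecessary. For {\sl every}
$\theta>2$ the function $\theta\log(K/\delta)$, with $K$ large and $\delta$
smoothed in the interior, is a super-solution, because the excess $\theta-2$
absorbs the Hardy term. Second, if $u,v$ are solutions and $0<\lambda<1$,
convexity gives
$$
\Big(-\Delta-\frac{\mu}{\delta^2}\Big)(\lambda v-u)\le1-\lambda
\quad\text{wherever }\lambda v>u,
$$
whatever the signs of $u$ and $v$. Uniqueness and maximality then follow
together from the same linear estimate that gives the a priori bounds and
nonexistence.

Several ingredients are borrowed. From \cite{BMR} we keep the general plan
of bounding large solutions from both sides, the use of shifted distances
in the barriers, and the torsion function of the Hardy operator with its
bound by a power of $\delta$ (Lemma~\ref{l-h}(b) below). Universal upper
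bounds go back to Keller \cite{K} and Osserman \cite{O}, and logarithmic
bounds for $\mu=0$ are found in \cite{LM}. Dividing by a positive
super-solution is the generalized maximum principle of \cite[Chapter 2]{PW}.
Comparing one large solution with a multiple of another, and exploiting
convexity, are standard in this subject, cf.\ \cite{BM,MV,M}. What is
offered here is the economical way of combining these ideas. Apart from
Hardy's inequality, only textbook facts are used without proof.

Section~\ref{s-2} contains the tools and Section~\ref{s-3} the upper bound.
Part i) is proved in Section~\ref{s-4}. The lower bound of
Section~\ref{s-5} leads to part ii) in Section~\ref{s-6}, and
Section~\ref{s-7} summarizes the argument.

\section{Notation and tools}\label{s-2}

We write $\L=-\Delta-\mu\delta^{-2}$. A $C^2$ function $u$ is a
{\sl sub-solution} if $\L u+e^u\le0$, and a {\sl super-solution} if
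$\L u+e^u\ge0$.

\subsection{Distance function and Hardy constant}
Near $\partial\Omega$ the function $\delta$ is $C^2$ up to the boundary and
$|\nabla\delta|=1$, see \cite[Lemma 14.16]{GT}. Composing $\delta$ with a
smooth truncation, we fix $\rho\in C^2(\overline\Omega)$ with
$$
0<\rho\le\min\{\delta,1\}\ \text{ in }\Omega,\qquad
\rho=\delta\ \text{ near }\partial\Omega .
$$
Then $\inf_\Omega\rho/\delta>0$. Put
$B=\sup_\Omega(|\nabla\rho|^2+|\Delta\rho|)\ge1$. We need two formulas, in
which $b\in\R$ and $r=\rho+\mathrm{const}>0$:
\begin{align}
\L\rho^b&=\rho^{b-2}\Big\{b(1-b)|\nabla\rho|^2-b\rho\Delta\rho
-\mu\frac{\rho^2}{\delta^2}\Big\},\label{power}\\
r^2\Delta(-\log r)&=|\nabla\rho|^2-r\Delta\rho .\label{log}
\end{align}

Hardy's inequality states that $C_H(\Omega)>0$, cf.\ \cite{MMP}. Also
$C_H(\Omega)\le1/4$. Indeed, $\rho^b\in H^1_0(\Omega)$ for $b>1/2$, and its
Hardy quotient tends to $1/4$ as $b\downarrow1/2$, because
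$\int_\Omega\delta^{2b-2}\,dx\to\infty$.

\subsection{A linear comparison principle}

\begin{lemma}\label{l-h}
Let $\mu<C_H(\Omega)$. There is a positive $h\in C^2(\Omega)$ with
$\L h\ge1$ such that
\begin{itemize}
\item[(a)] if $\mu<0$, then $h=A\rho^{-a}$ for some $A,a>0$;
\item[(b)] if $\mu\ge0$, then $h$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $b\to0$, the expression in braces in \eqref{power} tends uniformly to
$|\mu|\rho^2/\delta^2$, which has a positive infimum. Take $b=-a$ with $a>0$
small, and then $A$ large.

(b) By Hardy's inequality,
$\E(y,z)=\int_\Omega(\nabla y\cdot\nabla z-\mu\delta^{-2}yz)\,dx$ is an
equivalent scalar product on $H^1_0(\Omega)$. So there is
$h\in H^1_0(\Omega)$ with $\E(h,z)=\int_\Omega z\,dx$ for all
$z\in H^1_0(\Omega)$. By interior regularity $h\in C^2(\Omega)$ and
$\L h=1$. The choice $z=\min\{h,0\}$ gives $h\ge0$. At a zero of $h$ we
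would have $\L h=-\Delta h\le0$, so $h>0$.

Since $\mu<1/4$, there is $b\in(1/2,1)$ with $b(1-b)>\mu$. By \eqref{power},
$\L\rho^b\ge1$ outside a compact set $F\subset\Omega$. Choose $A\ge1$ with
$A\rho^b\ge h$ on $F$. Then $z=(h-A\rho^b)_+\in H^1_0(\Omega)$ vanishes on
$F$, and
$$
\E(z,z)=\E(h-A\rho^b,z)=\int_\Omega(1-A\,\L\rho^b)\,z\,dx\le0 .
$$
The integration by parts extends from test functions to $z$ by Hardy's
inequality, because $\delta\,\L\rho^b=O(\delta^{b-1})$ lies in
$L^2(\Omega)$. Hence $z=0$ and $h\le A\rho^b\le A$.
\end{proof}

From now on $\mu<C_H(\Omega)$, and $h$ is this function.

\begin{lemma}[\sc Comparison principle]\label{l-comp}
Let $G\subset\Omega$ be open and $m\ge0$. Suppose that $w\in C^2(G)$
satisfies
$$
\L w\le m\ \text{ wherever }w>0,\qquad
\limsup_{x\to\partial G}\frac{w(x)}{h(x)}\le0 .
$$
Then $w\le mh$ in $G$.
\end{lemma}

\begin{proof}
Otherwise $w/h$ attains a maximum $t>m$ at some $x_0\in G$, and $w(x_0)>0$.
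The function $th-w$ is nonnegative and vanishes at $x_0$. At this point
$$
0\ge-\Delta(th-w)=\L(th-w)\ge t-m>0,
$$
a contradiction.
\end{proof}

\begin{corollary}\label{c-comp}
Let $\usub$ be a sub-solution and $\usup$ a super-solution in $G$. If
$\usub\le\usup$ near $\partial G$, then $\usub\le\usup$ in $G$.
\end{corollary}

\begin{proof}
The function $w=\usub-\usup$ satisfies $\L w\le e^{\usup}-e^{\usub}<0$
wherever $w>0$.
\end{proof}

\section{An a priori upper bound}\label{s-3}

\begin{lemma}\label{l-up}
For every $\theta>2$ there is $K\ge1$ such that $\usup=\theta\log(K/\rho)$
is a super-solution in $\Omega$, and every solution $v$ of \eqref{eq}
satisfies $v\le\usup$.
\end{lemma}

\begin{proof}
Choose $K\ge1$ so large that $K^2t^{\theta-2}\ge\theta(B+\log t)$ for all
$t\ge1$. For $s\ge0$ define, in $G_s=\{x\in\Omega:\rho(x)>s\}$,
$$
r=\rho-s,\qquad t=K/r,\qquad \usup_s=\theta\log t .
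$$
Since $r\le\min\{\delta,1\}$, $t\ge1$ and $\mu<1$, formula \eqref{log} gives
$$
r^2\big(\L\usup_s+e^{\usup_s}\big)\ge
-\theta B-\theta\log t+K^2t^{\theta-2}\ge0 .
$$
Thus $\usup_s$ is a super-solution in $G_s$, and $\usup_0=\usup$. For $s>0$
the solution $v$ is bounded in $G_s$, while $\usup_s\to\infty$ at
$\partial G_s$. Corollary~\ref{c-comp} yields $v\le\usup_s$ in $G_s$. Let
$s\to0$.
\end{proof}

\section{Nonexistence for negative $\mu$}\label{s-4}

\begin{theorem}\label{t-non}
If $\mu<0$, then every solution $v$ of \eqref{eq} satisfies $v\le0$. In
particular, $v$ is not large.
\end{theorem}

\begin{proof}
We have $\L v=-e^v<0$. By Lemma~\ref{l-up} with $\theta=3$ and
Lemma~\ref{l-h}(a),
$$
v/h\le3A^{-1}\rho^a\log(K/\rho)\to0\quad\text{as }x\to\partial\Omega .
$$
Apply Lemma~\ref{l-comp} with $G=\Omega$, $w=v$ and $m=0$.
\end{proof}

\section{A lower bound for large solutions}\label{s-5}

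\begin{lemma}\label{l-low}
Let $0\le\mu<C_H(\Omega)$. There is $M\ge0$ such that
$\usub=2\log(1/\rho)-Mh$ is a sub-solution in $\Omega$, and every large
solution $u$ of \eqref{eq} satisfies $u\ge\usub$.
\end{lemma}

\begin{proof}
Fix $0<\eta\le1/(4B)$ such that $\rho=\delta$ where $\delta<\eta$. For
$0\le s\le\eta$ put $r=\rho+s$ and $U_s=-2\log r$. Where $\delta<\eta$ we
have $|\nabla\rho|=1$ and $r<2\eta<1$. So $\mu U_s\ge0$ there, and
\eqref{log} gives
$$
r^2\big(\L U_s+e^{U_s}\big)\le-2+2r\Delta\rho+1\le-1+4\eta B\le0 .
$$
On the compact set where $\delta\ge\eta$, the function $\L U_s+e^{U_s}$ is
bounded uniformly in $s$. Hence $\L U_s+e^{U_s}\le M$ in $\Omega$, with
$M\ge0$ independent of $s$. Since $h>0$ and $\L h\ge1$, each
$\usub_s=U_s-Mh$ is a sub-solution, and $\usub_0=\usub$. For $s>0$ the
function $\usub_s$ is bounded above, so $\usub_s\le u$ by
Corollary~\ref{c-comp}. Let $s\to0$.
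\end{proof}

Since $h$ is bounded and $\theta>2$ is arbitrary, Lemmas~\ref{l-up} and
\ref{l-low} also recover the asymptotics $u/\log\delta^{-2}\to1$ of large
solutions found in \cite{BMR}.

\section{Uniqueness and existence}\label{s-6}

\subsection{Uniqueness and maximality}

\begin{theorem}\label{t-uni}
Let $0\le\mu<C_H(\Omega)$, let $u$ be a large solution of \eqref{eq}, and
let $v$ be any solution. Then either $v\equiv u$ or $v<u$ in $\Omega$. In
particular, there is at most one large solution.
\end{theorem}

\begin{proof}
Let $0<\lambda<1$ and $w=\lambda v-u$. Choose $\theta$ with
$2<\theta<2/\lambda$. By Lemmas~\ref{l-up} and \ref{l-low}, and because $h$
is bounded,
$$
w\le(\lambda\theta-2)\log(1/\rho)+O(1)\to-\infty
\quad\text{as }x\to\partial\Omega .
$$
Wherever $w>0$, the convexity of the exponential gives
$$
\L w=e^u-\lambda e^v\le e^{\lambda v}-\lambda e^v\le1-\lambda .
$$
By Lemma~\ref{l-comp}, $\lambda v-u\le(1-\lambda)h$. Letting $\lambda\to1$
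we obtain $v\le u$. Now $z=u-v\ge0$ satisfies
$\Delta z\le e^u-e^v\le e^uz$, so $z\equiv0$ or $z>0$ by the strong maximum
principle. If $v$ is large as well, exchanging $u$ and $v$ gives $u=v$.
\end{proof}

\subsection{Existence}
We use the classical theorem on sub- and super-solutions
\cite[Chapter I, Theorem 2.4]{S}, combined with interior regularity, in the
following form. {\sl Let $D$ be a smooth bounded domain and let $g(x,t)$ be
Lipschitz on bounded subsets of $\overline D\times\R$. If
$\usub\le\usup$ belong to $C^2(\overline D)$ and satisfy
$-\Delta\usub\le g(x,\usub)$ and $-\Delta\usup\ge g(x,\usup)$, then
$-\Delta u=g(x,u)$ has a solution $u\in C^2(D)$ with
$\usub\le u\le\usup$.}

\begin{theorem}\label{t-ex}
Equation \eqref{eq} has a large solution whenever $0\le\mu<C_H(\Omega)$.
\end{theorem}

\begin{proof}
Take $\usub$ from Lemma~\ref{l-low}, and $\usup$ from Lemma~\ref{l-up} with
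$\theta=3$. Then $\usub\le\usup$, because $\rho\le1\le K$. Exhaust $\Omega$
by smooth domains $D_n\Subset\Omega$, and let $u_n$ be a solution in $D_n$
with $\usub\le u_n\le\usup$. By interior elliptic estimates a subsequence
converges locally uniformly to a solution $u\ge\usub$ in $\Omega$. Since $h$
is bounded, $u$ is large.
\end{proof}

Theorems~\ref{t-non}, \ref{t-uni} and \ref{t-ex} prove the main result.

\section{Summary}\label{s-7}

The proof consists of four applications of Lemma~\ref{l-comp}, followed by
the method of sub- and super-solutions. In the table $v$ is any solution
and $u$ is a large one.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}
\hline
range of $\mu$ & $w$ & $m$ & conclusion\\ \hline
$\mu<C_H(\Omega)$ & $v-\usup_s$ & $0$ & upper bound\\ \hline
$\mu<0$ & $v$ & $0$ & nonexistence\\ \hline
$0\le\mu<C_H(\Omega)$ & $\usub_s-u$ & $0$ & lower bound\\ \hline
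$0\le\mu<C_H(\Omega)$ & $\lambda v-u$ & $1-\lambda$ &
uniqueness and maximality\\ \hline
\end{tabular}
\end{center}
\medskip

Hardy's inequality enters only through the construction of $h$. The
argument does not address the question, raised in \cite{BMR}, of whether
large solutions exist for $\mu\ge C_H(\Omega)$.

\end{document}
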